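# Large deviations of the depinning force of an elastic line: Application to the activated velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal model of an elastic line among random traps is studied without any scaling hypothesis. We prove that on a line of length $L$ the depinning force exceeds $F$ with frequency $L^{O(1)}e^{-LI(F)}$. The function $I$ is convex and vanishes exactly up to the critical threshold $F^*$. If the front has roughness exponent $\zeta\ge1$, the singularity of $I$ at threshold has exponent $1/(2-\zeta)$. Below threshold we prove one half of the predicted singular law, $\mu\le\zeta/(2-\zeta)$. At temperature $T$, the activation energy of the velocity is shown to be $F^*-F+U(LT)$, where $U$ is a Legendre transform of $I$. This identifies the thermal length as $1/I(F^*+T)$, up to logarithms in the temperature.

## I. INTRODUCTION

Crack fronts, contact lines and magnetic walls advance through a disordered material by passing from one pinned conformation to the next. Each conformation resists up to its own depinning force $F_c$. The largest of these forces set the macroscopic threshold $F^*$, and at low temperature they also set the longest waiting times.

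Vandembroucq, Skoe and Roux [1] studied the statistics of $F_c$ in an extremal model. Simulations and scaling arguments led them to a density proportional to $(F^*-F_c)^\mu$, with $\mu\approx2\nu-1$ and $\nu=1/(2-\zeta)$. The last relation is usually obtained from tilt symmetry and a scaling assumption [2], and related exponent identities for extremal models appear in Ref. [3].

The critical force of finite samples was later studied numerically [4] and by functional renormalization [5]. Kolton *et al.* [6] fitted its upper tail by a stretched exponential of exponent $1.2\pm0.1$, which they treated as an independent number between 1 and 2. Counting equilibria gives an upper bound on the threshold [7]. Rigorous work has provided criteria for pinning and for ballistic motion [8,9].

At finite temperature, Ref. [1] integrated the Arrhenius time over forces below $F^*$ and obtained the activation energy $F^*-F$. It also proposed a thermal length $T^{-\sigma}$ with $\sigma$ slightly below one. Other arguments give $\sigma=1$ [10] or $\sigma>\nu$ [11]. De Geus, Rosso and Wyart [12] argued that $\sigma=\nu$, and recent simulations support this value [13].

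The aim of this paper is to determine these quantities by proof, in the model of Ref. [1]. The starting point is a superadditive quantity built column by column. It is close in spirit to the layer percolation that Hoffman, Johnson and Junge introduced for activated random walk [14]. We complement superadditivity by a reverse inequality which loses only a power of the length. This accuracy is what gives access to the critical region.

The first part deals with zero temperature. We obtain the force distribution above threshold, Eq. (7), relate its singularity to the roughness, Eq. (11), and bound the distribution below threshold, Eq. (13). The second part gives the velocity for all sizes and temperatures, Eq. (17), and then the thermal length. To our knowledge the laws (7) and (17) are new. Equations (11) and (13) and the value $\sigma=\nu$ give rigorous forms to relations so far supported by scaling arguments and simulations.

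## II. STATISTICS OF THE DEPINNING FORCE

### A. The model and its elementary properties

There are $L$ independent columns with periodic boundary conditions. In each column the traps form a stationary renewal process with gaps uniform on $(0,1)$. Each trap has an independent depth $\gamma$, also uniform on $(0,1)$. A front $h$ occupies one trap per column. We set

$$F_x(h)=\gamma_x(h_x)-\Delta h_x,\qquad F_c(h)=\min_xF_x(h),$$

where $\Delta h_x=h_{x+1}-2h_x+h_{x-1}$.

The front starts on the first traps above zero. At each step the site with the smallest $F_x$ moves to its next trap. We write $\mathcal P_L$ for probabilities averaged over the first $t$ steps, with $t\to\infty$. All bounds hold for both the upper and the lower limit.

Throughout, $L$ is large, $c$ and $C$ are positive constants, and $\langle Y;A\rangle$ is the expectation of $Y$ restricted to the event $A$.

A *segment* is a sequence $s_0,\dots,s_{n+1}$ whose $n$ interior values lie on traps. Its *turning* is $\sum_{x=1}^n\Delta s_x$, the final slope minus the initial slope. A segment or front is *$F$-stable* if $F_x\ge F$ at all its interior sites. Four facts will be used repeatedly.

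- **No passing** [15]. If $s$ is $F$-stable, $h\le s$, and $h_x=s_x$ at an interior site, then $F_x(h)\ge F$. So if $h\le s$ is first violated at an interior site, the move responsible has $F_x\ge F$.
- **Tilt symmetry** [2]. Translating each column $x$ by a deterministic amount $g_x$ preserves the law of the traps and changes $F_x$ into $F_x-\Delta g_x$.
- **Mixing.** Condition on the traps of a column below some height. The law of those more than $u$ above that height is within $Ce^{-cu}$ of the unconditional law in total variation. This is the standard coupling estimate for renewal processes whose gaps are bounded and have a density [16].
- **A priori bound.** Since $\sum_x\Delta h_x=0$, every front has $F_c\le1$. The extremal site therefore has $\Delta h_x\ge-1$ before it moves, and $\Delta h\ge-3$ at all times. Hence the width $w=\max h-\min h$ is at most $L^2$. The same bound holds for any $0$-stable front, since it has $\Delta s\le1$.

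### B. Construction of the rate function

A *chain* started from $(h_0,b_0)\in\mathbb R^2$ is a sequence of traps $h_1,\dots,h_n$ in successive columns such that

$$h_x\le b_{x-1},\qquad b_x=2h_x-h_{x-1}+\gamma_x(h_x).$$

Thus $b_x$ is the largest value of $h_{x+1}$ for which site $x$ is $0$-stable. The *gain* of column $x$ is the increment of the slope $b_x-h_x$. It equals $\gamma_x(h_x)-(b_{x-1}-h_x)$ and is at most 1.

Let $X_n$ be the largest total gain of a chain, and let $p_n(y)=\Pr(X_n\ge y)$. By tilt symmetry with an affine $g$, this law does not depend on the starting state. We record three observations.

1. Choosing the highest allowed trap gives $X_{n+1}\ge X_n-1$.
2. A chain from $(h_0,b_0)$ is also a chain from the *rounded state* $(\lfloor h_0\rfloor,\lceil b_0\rceil)$. Rounding lowers its gain by at most 2.
3. Restarting from the end of an optimal chain shows that $X_{n+n'}$ stochastically dominates the sum of independent copies of $X_n$ and $X_{n'}$.

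By the third observation and Fekete's lemma, the limits

$$F^*=\lim_n\frac{\langle X_n\rangle}{n},\qquad I(F)=-\lim_n\frac{\ln p_n(nF)}{n}\tag{1}$$

exist, with $\langle X_n\rangle\le nF^*$ and $p_n(nF)\le e^{-nI(F)}$. The function $I$ is nondecreasing and midpoint convex, hence convex. Since $p_1(F)\ge(1-F)^2/4$, we have $I(F)\le2\ln[2/(1-F)]$ for $0\le F<1$.

The mean distance from a fixed height to the next trap below is $1/3$, so $F^*\ge1/2-1/3$. Traps have density 2, and summing over all chains gives

$$\langle e^{\lambda X_n}\rangle\le\left[2(e^\lambda-1)/\lambda^2\right]^n .$$

Taking $\lambda=4$ we get $1/6\le F^*<0.48$. The threshold measured in Ref. [1] is $0.392$.

*Concentration.* Replace column $k$ by an arbitrary other realization, and translate each column $k+i$, $i\ge1$, downward by $3i$. Given a chain, replace $h_k$ by the highest new trap not above it and keep all the other traps.

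Then $h_k$ drops by less than 1, $b_k$ by at most 3, and $b_{k+i}$ by at most $3(i+1)$. The result is again a chain, and its gain has decreased by at most 3.

The translation preserves the law of the later columns. Hence the expectation of $X_n$ given the first $k$ columns varies by at most 3 with column $k$. The Azuma–Hoeffding inequality gives

$$\Pr\left(|X_n-\langle X_n\rangle|\ge u\right)\le2e^{-2u^2/9n}.$$

Together with convexity, this shows that $I=0$ for $F\le F^*$ and that, for small $\epsilon>0$,

$$\tfrac29\,\epsilon^2\le I(F^*+\epsilon)\le C\epsilon .\tag{2}$$

We can therefore define a length and its exponent by

$$\xi(\epsilon)=\frac1{I(F^*+\epsilon)},\qquad \nu=\limsup_{\epsilon\to0}\frac{\ln\xi(\epsilon)}{\ln(1/\epsilon)}\in[1,2].\tag{3}$$

*A reverse inequality.* We now show that for $n\ge2$ and $y\ge-n$,

$$p_{2n}(2y)\le Cn^7\,p_n(y-4)^2 .\tag{4}$$

The idea is to share the gain equally with two cuts, as in the classical splitting of a necklace.

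Consider a chain of $2n$ columns from $(0,0)$ with gain $G\ge2y$. Since each column gains at most 1, all its slopes are $O(n)$ and all its heights are $O(n^2)$. Its rounded state at any column thus takes one of $Cn^3$ values.

Let $W_j=\{j+1,\dots,j+n\}$. The gains of $W_0$ and $W_n$ add up to $G$. So for some $j<n$, the number $G/2$ lies between the gains of $W_j$ and $W_{j+1}$. Consider the following two disjoint sets of $n-1$ columns.

- The intersection $W_j\cap W_{j+1}$. It is obtained by removing one column from the window with the larger gain.
- The complement of $W_j\cup W_{j+1}$. It is obtained by removing one column from the complement of the window with the smaller gain.

Each set has gain at least $y-1$.

Now fix $j$, the rounded state at the start of the intersection, and the rounded state at the start of the right part of the complement. There are $Cn^7$ choices. For each choice, the optimal gains on the three intervals are independent and satisfy

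$$X'_{n-1}\ge y-3,\qquad X_j+X''_{n-1-j}\ge y-3 .$$

By observations 3 and 1, each event has probability at most $p_n(y-4)$. This proves (4).

Apply (4) successively at the lengths $2^kn$ and gains $y_k=2^k(y+8)-8$, which satisfy $y_{k+1}=2(y_k+4)$. This gives

$$2^{-k}\ln p_{2^kn}(y_k)\le\ln p_n(y)+7\ln n+C .$$

Letting $k\to\infty$ we obtain, for $F\ge-1$,

$$c\,n^{-7}e^{-nI(F+8/n)}\le p_n(nF)\le e^{-nI(F)} .\tag{5}$$

Finally, adding $Fx(x-1)/2$ to an $F$-stable segment turns it into a chain whose gain is at least $nF$ plus the turning. For a prescribed rounded value of $(s_0,s_1)$, tilt symmetry therefore gives

$$\Pr(\text{some $F$-stable segment has turning}\ge u)\le p_n(nF+u-2).\tag{6}$$

### C. Depinning forces above threshold

Our first main result is that, for all $0\le F\le1$,

$$\boxed{\,L^{-C}e^{-LI(F+9/L)}\le\mathcal P_L(F_c\ge F)\le L^{C}e^{-LI(F-2/L)}\,}\tag{7}$$

Since $I$ is Lipschitz away from $F=1$, this says that $\ln\mathcal P_L(F_c\ge F)=-LI(F)+O(\ln L)$, uniformly through the critical region.

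*Closing a chain into a front.* Take a chain of $L$ columns from $(0,0)$ with gain at least $LF+1$. The integer $u=\lfloor h_L\rfloor$ has $CL^2$ possible values. We fix the most likely one.

Regard $h_1,\dots,h_L$ as a periodic front. Then $F_x\ge0$ for $1<x<L$, while $F_1\ge-h_L$ and $F_L=b_L-h_1\ge h_L+LF+1$. So $F_x\ge f_x$ for the deterministic profile

$$f_1=-u-1,\qquad f_L=u+1+LF,\qquad f_x=0\ \text{ otherwise}.$$

Because $\sum_xf_x=LF$, there is a periodic $g$ with $\Delta g=f-F$ and $g_L=-u$. Translating by $g$ and using (5),

$$\Pr(\text{some $F$-stable front has }0\le s_0<1)\ge cL^{-9}e^{-LI(F+9/L)} .\tag{8}$$

*Critical force of a box.* Let box $j$ be the range of heights $[j-L^2,j+L^2+1]$. Let $N_j$ be its number of traps, and $B_j$ the largest $F_c$ of a front inside it. We drop the index in expectations.

A periodic front has turning zero, so (6) and a union bound over $(s_0,s_1)$ bound $\Pr(B\ge F)$ from above. Moreover $\langle N;N>L^4\rangle\le e^{-cL^3}$, which is negligible because $I(F-2/L)\le2\ln L$. With (8) we get

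$$L^{-C}e^{-LI(F+9/L)}\le\Pr(B\ge F)\le\langle N;B\ge F\rangle\le L^Ce^{-LI(F-2/L)} .\tag{9}$$

*Counting steps.* While $\lfloor h_0\rfloor=j$, the front lies in box $j$. This lasts at most $N_j$ steps, all with $F_c\le B_j$. Since $h_0\le t+1$ after $t$ steps,

$$\mathcal P_L(F_c\ge F)\le\langle N;B\ge F\rangle .$$

Conversely, consider the disjoint boxes $j=5L^2k$, $k\ge1$. By no passing, each of them with $B_j\ge F$ contains a trap that is left at a step with $F_c\ge F$. By the bound on the width, the first $K$ of these boxes are passed within $(10+o(1))L^3K$ steps. The ergodic theorem gives

$$\mathcal P_L(F_c\ge F)\ge\frac{\Pr(B\ge F)}{10L^3},$$

and (7) follows.

Equation (9) also determines the largest depinning force $B(M)$ in a sample of height $M$. Let $M$ exceed a large enough power of $L$, with $\ln M=o(L)$. A union bound in one direction and mixing in the other show that, with probability tending to one,

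$$L\,I\big(B(M)\big)=\ln M+O(\ln L).\tag{10}$$

In particular $B(M)\to F^*$, so the constant defined in (1) is the usual depinning threshold.

### D. Singularity at threshold and roughness of the front

Let $w_L$ be the time-averaged mean width under extremal dynamics, and let $\zeta=\limsup_L\ln w_L/\ln L$. We prove that

$$\boxed{\,\max(\zeta,1)=2-\frac1\nu\,}\tag{11}$$

The measured value $\zeta=1.250\pm0.005$ (see Ref. [6]) thus corresponds to a tail exponent $\nu\approx4/3$. This may be compared with the value $1.2\pm0.1$ fitted in Ref. [6] for a different microscopic disorder.

Put $\alpha=1-1/\nu$ and fix $\beta\in(\alpha,1)$. For $0<\delta<1$ define

$$H(r)=r^{1+\beta}\ln^8L,\qquad m=\left\lceil\left(\frac{16\ln^8L}{\delta}\right)^{\frac1{1-\beta}}\right\rceil,\qquad D=\delta m^2 .\tag{12}$$

We call a probability *overwhelming* if it differs from one by less than any power of $1/L$. The Appendix shows that the following properties hold with overwhelming probability, simultaneously at all heights within $L^4$ of a given integer $j$.

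- **(A) Turning.** For $0\le F\le1$, every $F$-stable segment with $n\le L$ interior sites has turning at most $n(F^*-F)+n^\beta\ln^2L$.
- **(B) Barriers.** For every parabola $g$ and any $r<L$ consecutive interior columns, there is an $(F^*-\Delta g)$-stable segment with $g\le s\le g+H(r)$.
- **(C) Comparison.** Suppose $2m\le L$. Let $\phi$ be a periodic function with $\Delta\phi\le\kappa$, where $0\le\kappa\le1$. If $h\le\phi$ at some time, then $h\le\phi+D$ as long as all moves have $F_x<F^*-\kappa-\delta$.

The steps for which such an event fails at $j=\lfloor h_0\rfloor$ have frequency at most $\langle N;\text{failure}\rangle$, which is negligible. We may therefore assume (A)–(C) around the current front. We follow its history from the time $t_*$ at which $h_0$ first exceeded $j-L^3$.

*Upper bound on the width.* Take $\delta=16(L/3)^{\beta-1}\ln^8L$. Let $t_0$ be the last time, between $t_*$ and the present, with $F_c\ge F^*-\delta$. It exists, since otherwise (C) with a constant $\phi$ would forbid an advance of order $L^3$.

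At time $t_0$, property (A) bounds all differences of slopes by $L\delta+L^\beta\ln^2L$. The width is then at most $L^{1+\beta+o(1)}$. By (C), $\max h$ has since grown by at most $D+1=L^{1+\beta+o(1)}$. Letting $\beta\downarrow\alpha$ gives $\zeta\le1+\alpha$. This proves (11) if $\alpha=0$.

*Lower bound on the width.* Assume $\alpha>0$. We first extract a frequent local obstacle from a rare global one.

Let $\epsilon\to0$ along a sequence realizing the upper limit in (3). Fix a small $\eta>0$ and put

$$k=\lfloor\xi(\epsilon)^\eta\rfloor,\qquad r=\lfloor\xi(\epsilon)/k\rfloor,\qquad n=kr,$$

so that $\epsilon=n^{\alpha-1+o(1)}$.

By (8), a ring of length $n$ carries an $(F^*+\epsilon)$-stable front with $0\le s_0<1$ with probability at least $n^{-C}$. By (A), with $\beta$ arbitrarily close to $\alpha$, we may also require $|s|\le Y=n^{1+\alpha+o(1)}$ and

$$Z_i:=s_{(i+1)r}-2s_{ir}+s_{(i-1)r}\le r^{1+\alpha}n^{o(1)} .$$

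Indeed $Z_i$ is a sum of $r$ turnings, each over $r$ sites.

The $k$ numbers $Z_i$ add up to zero, and $\epsilon r^2=r^{1+\alpha}k^{\alpha-1}n^{o(1)}$. Hence at least $k^\alpha n^{-o(1)}$ of them satisfy $Z_i\ge-\epsilon r^2/4$. Among these we can choose $\lceil\ln n\rceil$ whose windows have disjoint interiors.

Let $q$ be the probability that the window $[-r,r]$ contains an $(F^*+\epsilon)$-stable segment with $|s|\le Y$ and $s_r-2s_0+s_{-r}\ge-\epsilon r^2/4$. Independence and a union bound give $(kq)^{\lceil\ln n\rceil}\ge n^{-C}$. Thus $q\ge c/k$.

Translate the columns by $\epsilon x^2/4$. The segment becomes $(F^*+\epsilon/2)$-stable, and its midpoint lies at least $5d$ below its chord, where

$$d=\epsilon r^2/40=n^{1+\alpha+o(1)}/k^2 .$$

Next confine each of $s_{-r},s_0,s_r$ to a fixed interval of length $d$. This costs a factor $k^6n^{o(1)}$ in probability. After a deterministic affine translation, we find with probability at least $k^{-8}$ an $(F^*+\epsilon/2)$-stable segment such that

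$$s_0\le d,\qquad s_{\pm r}\ge4d,\qquad |s|\le CY .$$

We call this segment a *hook* at height zero.

Now take a ring of length $L=2rk^9$. It has $k^9$ independent windows. With overwhelming probability it therefore contains a hook at every integer height within $L^4$ of $j$. Also $LI(F^*+\epsilon/2-2/L)\ge k^8n^{-o(1)}$. So by (9), with overwhelming probability all steps in that range have $F_c<F^*+\epsilon/2$.

Suppose the current front had width at most $2d$. Choose the integer $y$ with $y+d<\min h\le y+d+1$, so that $\max h\le y+4d$. At time $t_*$ the front was below the hook at height $y$. It has never exceeded the ends of this hook, yet it is now above its midpoint. This contradicts no passing.

Hence $w_L\ge d$ along our sequence, and

$$\zeta\ge\frac{1+\alpha-2\eta}{1+8\eta}.$$

Letting $\eta\to0$ completes the proof of (11).

### E. Depinning forces below threshold

Fix $A>\nu'>\nu$, and consider sizes $\epsilon^{-\nu'}\le L\le\epsilon^{-A}$, which are much larger than $\xi(\epsilon)$. We show that, uniformly in this range as $\epsilon\to0$,

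$$\boxed{\,\mathcal P_L(F_c\ge F^*-\epsilon)\ge\epsilon^{2\nu+o(1)}\,}\tag{13}$$

The left side is the quantity expected to scale as $\epsilon^{\mu+1}$. Thus $\mu\le2\nu-1$, which equals $\zeta/(2-\zeta)$ when $\zeta\ge1$.

Choose $\beta$ with $\nu<1/(1-\beta)<\nu'$, and set $\delta=\epsilon/(10\ln L)$ in (12). Then $m\ll L$ and $D=\epsilon^{1-2/(1-\beta)+o(1)}$. We call *stop* a visited front with $F_c\ge F^*-\epsilon$.

*Advance between stops.* For $\kappa\ge0$ define

$$E_\kappa(h)=\min\{\max(\phi-h):\ \phi\text{ periodic},\ \phi\ge h,\ \Delta\phi\le\kappa\}.$$

This is a convex nonincreasing function of $\kappa$, and $E_0=w\le L^2$. We claim that for $0\le\kappa\le\epsilon$,

$$h\text{ is }(F^*-\kappa)\text{-stable}\quad\Longrightarrow\quad E_{\kappa+\delta}(h)\le D .\tag{14}$$

To see this, extend $h$ periodically and take the concave envelope of $\psi_x=h_x-(\kappa+\delta)x^2/2$. Its contact points form a periodic set. Between two consecutive contact points the turning of $\psi$ is nonnegative.

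By (A), the turning of $\psi$ over $n$ sites is at most $n^\beta\ln^2L-n\delta$. This is negative for $n\ge m$ and at most $\delta m$ for $n<m$. So consecutive contact points are at most $m$ apart, and the envelope exceeds $\psi$ by at most $\delta m^2$. Adding back the parabola gives the required $\phi$.

By (C), an $(F^*-\delta)$-stable front is visited shortly after $t_*$. Let $e(\kappa)$ be the maximum of $E_\kappa(h(t))$ from that visit until $h_0$ exceeds $j+L^3$.

Take $3\delta\le\kappa\le\epsilon$ and a time $t$ in this period. Let $t_0\le t$ be the last time with $F_c\ge F^*-\kappa$. Convexity and (14) give

$$E_{\kappa-\delta}(h(t_0))\le\tfrac12e(\kappa-3\delta)+\tfrac12D .$$

If $\phi$ realizes the left side, then (C) gives $h(t_0)\le h(t)\le\phi+1+D$. Consequently

$$\max\Big\{E_{\kappa-\delta}(h(t)),\ \max_x\,[h_x(t)-h_x(t_0)]\Big\}\le\tfrac12e(\kappa-3\delta)+3D .\tag{15}$$

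Iterating from $e(0)\le L^2$, we get $e(2i\delta)\le2^{-i}L^2+6D$. Taking $i=\lceil2\log_2L\rceil$ shows that $e(\epsilon-3\delta)\le7D$. By (15) with $\kappa=\epsilon$, no site advances by more than $7D$ between consecutive stops.

*Number of marked traps.* Mark a trap if it belongs to a stop at which its site has $\Delta h_x\ge-1/7$. Let $\ell$ be an integer of the order of a fixed power of $\ln L$, with $H(2\ell)<\ell^2/100$.

Every window $|x-x_0|<\ell$ of a stop contains a marked trap. Otherwise $h_{x_0}$ would lie at least $\ell^2/14$ above the chord joining $h_{x_0\pm\ell}$. Apply (B) to the parabola through these two points with $\Delta g=-1/14$. This gives an $(F^*+1/14)$-stable segment that the front has passed at its center but not at its ends. No passing then requires a step with $F_c\ge F^*+1/14$, which (9) excludes with overwhelming probability.

Suppose two stops share a trap in the window. Their difference is nonnegative, vanishes at that site, and has Laplacian between $-4$ and $4$. At $x_0$ it is therefore at most $2\ell^2\le D$.

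Select successive stops between which $x_0$ advances by more than $D$ and at most $8D$. They supply distinct marked traps. Summing over disjoint windows, marked traps have density at least $c/(\ell D)$ per unit area.

*Resampling one depth.* This last step is a one-sided version of the argument behind the $\gamma$ equation of Ref. [3].

Fix a trap $a$ in column $x$ and condition on everything except its depth $\gamma_a$. Run the dynamics with $\gamma_a=\infty$. This run coincides with the true one until the latter leaves $a$.

Let $t$ be the first time, if any, at which the modified front satisfies three conditions:

- it occupies $a$;
- all other sites have force at least $F^*-\epsilon$;
- $-1/7\le\Delta h_x(t)\le1-F^*+\epsilon$.

This time does not depend on $\gamma_a$, and it exists whenever $a$ is marked. When it exists, the event

$$F^*-2\epsilon<\gamma_a-\Delta h_x(t)<F^*-\epsilon$$

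has probability exactly $\epsilon$, because $F^*-2\epsilon\ge1/7$.

On this event the true front leaves $a$ no later than step $t$. It does so with $F_c>F^*-2\epsilon$, since $\Delta h_x$ can only increase while $a$ is occupied. Hence

$$\Pr(a\text{ is left with }F_c>F^*-2\epsilon)\ge\epsilon\,\Pr(a\text{ is marked}).\tag{16}$$

Each step leaves one trap. Summing (16) over traps gives

$$\mathcal P_L(F_c\ge F^*-2\epsilon)\ge\frac{c\,\epsilon}{\ell D}=\epsilon^{2/(1-\beta)+o(1)} .$$

Replacing $\epsilon$ by $\epsilon/2$ and letting $\beta\downarrow\alpha$ proves (13).

## III. THERMALLY ACTIVATED MOTION

We now drive the front with a constant force $F$. Site $x$ jumps to its next trap at the Arrhenius rate of Ref. [1],

$$\min\big(1,e^{(F-F_x)/T}\big),$$

in continuous time. Equivalently, each trap carries an independent exponential variable of mean one, and is left when the integrated rate reaches that variable.

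The velocity $v$ is the long-time limit of $\min_xh_x(t)/t$. Our bounds hold almost surely for both its upper and lower limits.

### A. Velocity at arbitrary size and temperature

Define

$$U(\theta)=\sup_{\epsilon\ge0}\,\big[\epsilon-\theta I(F^*+\epsilon)\big].$$

We show that for all large $L$, all $T>0$ and all $F$,

$$\boxed{\,\left|\ln v+\frac{[F^*-F+U(LT)]_+}{T}\right|\le C\ln L+\frac9{LT}\,}\tag{17}$$

where $[y]_+=\max(y,0)$. Put $R_j=\max(1,e^{(B_j-F)/T})$.

*Upper bound on the passage time.* Suppose that $j\le\min h<j+1$, and label the lowest site $0$. Let $s$ consist of the first traps above $j+1+2x(L-x)$, for $0\le x<L$. Then $F_x(s)\ge2$ for $x\ne0$.

The front $h'=\min(h,s)$ lies in box $j$, so it has a site with $F_x(h')\le B_j\le1$. This site cannot lie on $s$: that is excluded at $0$ by $h_0<s_0$, and elsewhere by no passing. Hence $h'_x=h_x$, and $F_x(h)\le F_x(h')\le B_j$.

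So as long as $\lfloor\min h\rfloor=j$, some occupied trap of box $j$ has rate at least $1/R_j$. This phase lasts at most $R_j$ times the sum of the exponential variables in the box. The ergodic theorem gives $1/v\le\langle NR\rangle$.

*Lower bound on the passage time.* In each box $j=5L^2k$, take the front that realizes $B_j$. The first trap of this front to be passed has had rate at most $1/R_j$ throughout its occupation. That occupation lasted at least $R_j$ times the minimum of $L$ exponential variables, whose mean is $1/L$.

At most $L$ traps are occupied at any time. Summing over the boxes therefore gives

$$\frac{\langle R\rangle}{5L^4}\le\frac1v\le\langle NR\rangle .\tag{18}$$

*Evaluation.* The maximum over $F'$ of $F'/T-LI(F')$ is $[F^*+U(LT)]/T$. For an upper bound, divide the range of $B$ into intervals of length $1/L$ and use (9). For a lower bound, keep the single event $B\ge F'-9/L$ and optimize over $F'$. This gives

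$$L^{-C}e^{-9/LT}\le\frac{\langle e^{B/T}\rangle}{e^{[F^*+U(LT)]/T}}\le\frac{\langle Ne^{B/T}\rangle}{e^{[F^*+U(LT)]/T}}\le L^Ce^{3/LT}.$$

Inserting these bounds in (18) proves (17).

The function $U$ decreases from $U(0^+)=1-F^*$, and (2) gives $U(\theta)\le9/8\theta$. For $F<F^*$, let $T\to0$ with $LT=\theta$ fixed. Then

$$-T\ln v\longrightarrow F^*-F+U(\theta).$$

The activation energy thus interpolates between $1-F$ and $F^*-F$. The value $F^*-F$ of Ref. [1] is recovered for $LT\gg1$. For $LT\ll1$ the elapsed time is dominated by rare conformations above threshold, which that calculation omits.

### B. Crossover in the velocity: the thermal length

The excess slowing in (17) is

$$\Phi=\frac{U(LT)}T=\sup_{\epsilon\ge0}\left[\frac\epsilon T-\frac L{\xi(\epsilon)}\right].$$

By convexity, $1/\xi(\epsilon)\ge\epsilon/[T\xi(T)]$ for $\epsilon\ge T$. This, together with the choice $\epsilon=kT$, gives

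$$\Phi\le1\ \text{ if }L\ge\xi(T),\qquad\Phi\ge k-1\ \text{ if }L\le\xi(kT).\tag{19}$$

Let $F\le F^*$. For $\xi(T)\le L\le T^{-A}$, Eqs. (2), (17) and (19) yield

$$v=T^{O(1)}\,e^{-(F^*-F)/T}.$$

Suppose now that $\zeta>1$. Then $\nu>1$, and $\epsilon\,\xi(\epsilon)\to\infty$ by convexity. Take $L=\lfloor\xi(kT)\rfloor$ with $\ln(1/T)\ll k\ll1/T$. The error in (17) is $o(k)$, so $v$ falls below the Arrhenius value by more than any power of $T$. The crossover length is therefore

$$\xi_T=\xi(T),\tag{20}$$

up to a logarithmic factor in the argument. This establishes, for the velocity, the exponent $\sigma=\nu$ proposed in Ref. [12].

Equation (17) also gives the shape of the crossover. If $I$ is asymptotically a pure power with $\nu>1$, then for $1/T\ll L\ll\xi_T$,

$$\Phi\simeq(\nu-1)\,\nu^{-\nu/(\nu-1)}\left(\frac{\xi_T}L\right)^{1/(\nu-1)} .$$

For $\nu=4/3$ this equals $\frac{27}{256}(\xi_T/L)^3$.

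The critical roughness persists up to the same scale. Fix $F<F^*$ and take $T\le L^{-1/\nu}$. Comparing rates, a given move has

$$F_x>\max(F,F_c)+T\ln^2L$$

with probability at most $Le^{-\ln^2L}$. The tolerance $T\ln^2L$ is negligible compared with the forces $\delta$ and $\epsilon$ of Sec. II D. Both width bounds obtained there thus apply, for instance after $L^5$ moves. If $\zeta>1$, the activated front still has the exponent $\zeta$ at these temperatures.

## IV. CONCLUSION

A single convex function $I$ governs the large depinning forces of the elastic line.

At zero temperature, it gives the frequency of forces above threshold up to powers of the length. Its singularity is fixed by the roughness of the front through Eq. (11). The same exponent bounds the distribution below threshold, with the value predicted by scaling.

At finite temperature, its Legendre transform gives the activation energy as a function of the product $LT$. The thermal length is the zero temperature length $\xi$ evaluated at a distance $T$ from threshold.

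Several questions are not settled here. The exponents are defined as upper limits, and we have not computed $\zeta$ or proved the observed inequality $\zeta>1$. Below threshold we have proved only $\mu\le2\nu-1$, for sizes up to an arbitrary power of $1/\epsilon$. The reverse inequality would require a lower bound on the advance between stops. Finally, the proofs concern one-dimensional Laplacian elasticity with forward motion only.

## APPENDIX: STABLE SEGMENTS IN A TYPICAL ENVIRONMENT

We prove properties (A)–(C), taking $j=0$.

*Property (A).* Since $(1-\beta)\nu<1$, Eqs. (2) and (3) give $nI(F^*+n^{\beta-1})\ge c$ for every $n\ge1$. By convexity,

$$p_n\big(nF^*+\tfrac12n^\beta\ln^2L\big)\le e^{-(c/2)\ln^2L}.$$

Round $F$ down to a multiple of $1/n$, which changes $nF$ by at most 1. Apply (6), and sum over the polynomially many values of $F$, of $n$, of the first column and of the rounded initial state. This proves (A). The same argument applies to rings of any length up to $L^2$.

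*Property (B).* Let $K=\lceil\ln^2L\rceil$ and $n=Kr$. By (8), a ring of length $n$ carries an $F^*$-stable front with $0\le s_0<1$ with probability at least $n^{-C}$. By (A) we may also require $|s|\le Y=n^{1+\beta}\ln^2L$.

Divide the ring into $K$ groups of $r$ columns. Each group then carries an $F^*$-stable segment inside $[-Y,Y]$. These $K$ events are independent and equally likely, so each has probability at least $n^{-C/K}\ge1/2$.

Now stack $K$ such strips over the same $r$ columns, separated by gaps $\ln^2L$. By mixing, each contains a stable segment with conditional probability at least $1/3$. All of them fail with probability at most $(2/3)^K$. Their total height is at most

$$Cr^{1+\beta}\ln^{6+2\beta}L\le H(r)-1 .$$

Tilt symmetry transfers this estimate to a strip of any fixed parabolic shape. Rounding coefficients produces a family of polynomially many parabolas $g'$ such that each $g$ admits a $g'$ with $\Delta g'\le\Delta g$ and $0\le g'-g\le1$. A union bound over this family, over $r$ and over the first column proves (B).

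*Property (C).* Suppose that $h\le\phi+D/2$ is first violated at the site $x_0$. Let $g$ be the parabola with $\Delta g=\kappa+\delta$ that has the same value and the same centered slope as $\phi$ at $x_0$. Then

$$g_x\ge\phi_x+\tfrac12\delta(x-x_0)^2 .$$

By (12), $H(2m)\le D/4$. Property (B) provides an $(F^*-\kappa-\delta)$-stable segment $s$ on $|x-x_0|\le m$ with $s\ge\phi$. Its ends are at least $D/2$ above $\phi$, and its center is at most $D/4$ above $\phi$.

The front started below $s$ and has passed its center without exceeding its ends. By no passing, some move had $F_x\ge F^*-\kappa-\delta$. This proves (C).
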